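\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The Price Band of a Decentralized Market}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Finitely many buyers and sellers meet at random and bargain. Rubinstein and Wolinsky showed that, with one seller and identical buyers, a little discounting selects the competitive outcome. We determine what it selects in large heterogeneous markets, across all subgame perfect equilibria. With demand $D$ and supply $S$, the limiting set of equilibrium prices is
\[
\Big\{p:\ \max\{D(p),S(p)\}\le \min_x\,[D(x)+S(x)]\Big\},
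\]
a band that has the competitive price in its interior. Up to vanishing errors, a sequence of trades is an equilibrium outcome if and only if each price lies in the band of the market that remains at that time. When the two sides are alike, there are equilibria in which almost everyone trades promptly and almost none of the gains from trade are realized.
\end{abstract}

\section{Introduction}

\citet{RW90} showed that decentralized trade among finitely many agents need not be competitive. If traders do not discount the future, any price between the sellers' cost and the buyers' value can be sustained, even when buyers outnumber sellers. They also found a remedy. With discounting and random matching, a single seller who faces identical buyers has a unique equilibrium price, and it converges to the competitive one. \citet{GS06} gave examples of small heterogeneous markets in which the remedy fails. These results leave open the case for which competitive theory is intended: when there are many traders with different values and costs, and they discount slightly, which prices can arise?

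We answer this question without restricting strategies. Neither competition nor an unrestricted folk theorem prevails. Prices are confined to a band that can be read off the demand and supply curves, and they fill that band. The relevant quantity is the \emph{maximal volume}, the largest number of mutually profitable trades that could be arranged if each pair had its own price. A price lies in the band when neither demand nor supply at that price exceeds the maximal volume.

Why should this quantity matter? A buyer can be punished by making him last in line. Other buyers then remove as many cheap sellers as they can, and he deals with those who are left. The maximal volume measures how many sellers can be removed by voluntary trade. It therefore determines the worst price with which a buyer can be threatened, and likewise for a seller. Threats beyond this point must be supported by rewards that take time to collect, and discounting undoes them.

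\paragraph{Framework and Results:}
Each seller has one unit of a good and each buyer wants one. In every period a buyer and a seller meet at random, and one of them may propose a price. If they agree, they leave and are not replaced. Values, costs, and past play are public. We let traders become patient and then let the market grow.

Two results hold in finite markets. Proposition~\ref{prop:bound} bounds prices and payoffs in every subgame perfect equilibrium, with an explicit error term. Proposition~\ref{prop:fill} is a converse for markets whose values and costs are distinct. Any sequence of profitable trades is sustainable if, at each of its prices, remaining demand and supply fall short of the remaining maximal volume by at least five units. The number five does not depend on the size of the market, and no public randomization is needed.

The two results meet in large markets. Proposition~\ref{prop:large} characterizes the limiting set of prices and the limiting set of trading sequences. For every pair of continuous, strictly monotone demand and supply curves, both the law of one price and efficiency fail in some equilibria, however large the market. The loss can be total.

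\paragraph{Related Literature:}
Competitive outcomes have been derived for matching and bargaining markets with a continuum of traders \citep{Gale86,Gale87,SS07}. For finite markets, general results have relied on restricting behavior. \citet{Gale00} imposes Markov and continuity assumptions, while \citet{Sab04} and \citet{GS05} introduce a distaste for complex strategies. \citet{GS06}, \citet{AM12b}, and \citet{EN19} show that Markov equilibria of heterogeneous markets can be inefficient.

Closest to us is the work on non-Markov equilibria with discounting. Besides the single-seller analysis of \citet{RW90}, \citet{AM25} study the range of subgame perfect prices when one seller faces two different buyers. \citet{AM12a} construct asymptotically efficient equilibria in networks where every link has the same surplus. To our knowledge, no earlier work characterizes the subgame perfect prices or allocations of a discounted market with many heterogeneous traders on both sides.

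Several of our tools are borrowed. Rewarding a responder who rejects a deviant offer is the device of \citet{RW90}, developed under discounting by \citet{AM12a}. Punishments that leave the other players some room above their own worst payoffs follow \citet{FM86}. Designating who trades first while everyone else waits, and extracting concessions from traders who risk being left last, are techniques used by \citet{ACL20} in a market for information; see also \citet{AM24}. Our bound works with extreme equilibrium payoffs, as in \citet{ShS84}. The formula for the maximal volume appears in the study of double auctions by \citet{NP13}.

\section{Examples}\label{sec:examples}

We begin with informal illustrations. Buyers are ``he'' and sellers are ``she,'' and all payoffs are limits as traders become patient.

\subsection{Identical Traders: A Benchmark}

Suppose that every seller has cost $0$, every buyer has value $1$, and there are $K$ more buyers than sellers. However trade proceeds, $K$ eager buyers are left over, so being last in line is no threat to a seller. Proposition~\ref{prop:bound} shows that every seller earns at least $1-4/K$ in every equilibrium, whatever the number of sellers. As $K$ grows, only the competitive price survives.

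\subsection{Two Prices with Four Traders}\label{sec:four}

Now let buyers $b$ and $b^*$ have values $1$ and $0.2$, and let sellers $s$ and $s^*$ have costs $0$ and $0.8$. Efficiency requires that $b$ buy from $s$. If instead $s$ sells to $b^*$, then $b$ is left with $s^*$ and earns $0.1$. Likewise, $s$ earns $0.1$ if $b$ buys from $s^*$ first.

These threats can keep $b$ and $s$ apart. At any time one of them holds the turn. If $b$ holds it, he buys from $s^*$ at $0.85$ when he is next selected to propose to her. If $s$ holds it, she sells to $b^*$ at $0.15$ in the same way. Whichever of the two does not hold the turn acquires it on being selected as a proposer. The holder ends up trading first with probability $3/5$, so the turn is worth $0.13$ and being without it is worth $0.12$.

Together $b$ and $s$ earn $0.25$, although they could share $1$. Suppose that $b$ makes $s$ an offer. If she rejects it, she becomes entitled to sell to him at $0.878$, reduced to $0.874$ should he be selected as a proposer in the meantime. The expected price exceeds $0.875$. So no offer earns $b$ as much as $0.125$, whereas passing earns him $0.13$. He does agree to pay $0.878$, because a refusal hands the turn to $s$ and leaves him $0.12$. The Appendix checks the remaining deviations.

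\subsection{Many Traders}

Let demand and supply be proportional to $(1-p)^2$ and $p^2$. The competitive price is $1/2$ and the competitive volume is $1/4$. The maximal volume is $1/2$, so the band is $[1-1/\sqrt2,\,1/\sqrt2]\approx[0.29,0.71]$.

If instead demand and supply are proportional to $1-p$ and $p$, almost every buyer can be paired with a seller whose cost is just below his value. The band is then all of $[0,1]$. Trade by almost everyone is an equilibrium outcome, and it creates almost no surplus.

\section{Model}

\paragraph{Environment:}
A \emph{market} $M$ consists of $n_B$ buyers with values $v_b\in[0,1]$ and $n_S$ sellers with costs $c_s\in[0,1]$. Buyer $b$ and seller $s$ are \emph{linked} if their surplus $g_{bs}=g_{sb}\equiv v_b-c_s$ is positive.

In each period $0,1,\ldots$, one remaining buyer and one remaining seller are drawn uniformly at random, and a fair coin selects one of them as proposer. Let $\rho$ denote the probability of a given ordered pair in the current market. The proposer either passes or, if the two are linked, names a price $p\in[c_s,v_b]$. The responder accepts or rejects. After acceptance, the two leave with \emph{gains} $v_b-p$ and $p-c_s$, and the market becomes $M-bs$. Gains are discounted by $\delta\in(0,1)$, and a trader who never trades receives $0$. All primitives and past events are public. Replacing every value, cost, and price $x$ by $1-x$ exchanges the two sides, a symmetry that we use throughout.

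We order values as $v_{(1)}\ge v_{(2)}\ge\cdots$ and costs as $c_{(1)}\le c_{(2)}\le\cdots$, with $v_{(j)}=0$ for $j>n_B$ and $c_{(j)}=1$ for $j>n_S$. Demand and supply at $p\in[0,1]$ are
\[
D_M(p)\equiv|\{b:v_b>p\}|,\qquad S_M(p)\equiv|\{s:c_s<p\}|.
\]

\begin{definition}
The \textbf{maximal volume} $Q(M)$ is the largest number of disjoint linked pairs in $M$. The \textbf{slack} at price $p$ is
\[
\Delta_M(p)\equiv Q(M)-\max\{D_M(p),S_M(p)\}.
\]
\end{definition}

The \emph{band} of $M$ is the set of prices with nonnegative slack, which is the interval $[v_{(Q+1)},c_{(Q+1)}]$ for $Q=Q(M)$.

\paragraph{Solution Concept:}
An \emph{equilibrium} is a subgame perfect equilibrium in behavior strategies. A \emph{path} is a list of trades $(b_t,s_t,p_t)_{t=1}^T$ among distinct traders, with $c_{s_t}<p_t<v_{b_t}$. We write $M_t$ for the market just before its $t$th trade, and $M_{T+1}$ for the market after the last.

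\begin{definition}
A path is \textbf{sustainable} if, for every $\delta$ close enough to $1$, there is an equilibrium whose first $T$ trades are those of the path with probability one.
\end{definition}

A \emph{family} for $M$ specifies an equilibrium for every $\delta$ close enough to $1$, in such a way that payoffs converge as $\delta\to1$. A trader is \emph{idle} in a family if his payoff is exactly $0$ for all these $\delta$.

\section{The Discipline of Discounting}

This section shows that prices cannot stray far from the band. Section~\ref{sec:prelim} collects basic facts, and Section~\ref{sec:bound} proves the bound.

\subsection{Preliminary Results}\label{sec:prelim}

The formula in the next lemma is from \citet{NP13}. We include a short proof.

\begin{lemma}\label{lem:volume}
Let $Q=Q(M)$.
\begin{enumerate}[nolistsep]
\item $Q=\min_p[D_M(p)+S_M(p)]$, and $v_{(i)}>c_{(Q+1-i)}$ for $1\le i\le Q$.
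\item Removing a linked pair lowers the maximal volume by $1$ or $2$, and lowers the slack at each price by $0$, $1$, or $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the minimum. For any $p$, every linked pair has $v_b>p$ or $c_s<p$, so $Q\le r$. If $v_{(i)}\le c_{(r+1-i)}$ for some $i\le r$, then at $p=v_{(i)}$ demand is at most $i-1$ and supply is at most $r-i$, contradicting the definition of $r$. Hence these $r$ pairs are linked and $Q=r$.

A removed pair can be added to any matching of the remaining market, and it meets at most two pairs of any matching of $M$. So $Q$ falls by $1$ or $2$. The larger of demand and supply falls by $0$ or $1$.
\end{proof}

We also need existence, and the familiar outside-option equilibrium of a market with a single active buyer or seller \citep[compare][]{AM12b,AM25}. The proof is in the Appendix.

\begin{lemma}\label{lem:star}
Every market has an equilibrium for every $\delta$. Suppose moreover that trader $k$ belongs to every linked pair and has a unique best partner $j$. Let $g'$ be the second largest surplus of a linked pair, or $0$ if there is none. Then there is a family in which $k$ has limit payoff $z=\max\{g_{kj}/2,\,g'\}$, trader $j$ has limit payoff $g_{kj}-z$, and everyone else is idle.
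\end{lemma}

\subsection{Main Result: A Bound for Every Equilibrium}\label{sec:bound}

\begin{proposition}\label{prop:bound}
Fix a market with maximal volume $Q$, a discount factor $\delta$, and an integer $K\ge1$. Let
\[
\ell=v_{(Q+K)},\qquad h=c_{(Q+K)},\qquad e=\frac4K+Q\sqrt{3n_Bn_S(1-\delta)}.
\]
In every equilibrium, buyer $b$ obtains at least $v_b-h-e$ and seller $s$ obtains at least $\ell-c_s-e$. Almost surely, every trade in which both parties gain has a price in $[\ell-e,\,h+e]$.\footnote{In a pure-strategy equilibrium, the proof bounds the price of every trade, including those in which one party gains nothing.}
\end{proposition}

Consider a buyer who can be held to a price well above $h$. Each seller with cost at most $h$ must be willing to refuse his offer of slightly less. Her reward for refusing has to come from this same buyer, since otherwise she would trade with someone else and he would profit from the delay, or she would be passed over herself. But waiting for one particular buyer is slow. Each such seller will therefore grant him a small discount, and with many such sellers the discounts outweigh his own cost of waiting.

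\begin{proof}
By symmetry, it suffices to bound buyers' payoffs from below and prices from above. We may assume that $Q+K\le n_S$ and $e<1$, as these bounds are otherwise trivial. At most $Q$ trades can occur, so every reachable market contains at least $K$ sellers with cost at most $h$.

For a reachable market $N$, let $m_b(N)$ be the infimum of $b$'s equilibrium payoffs. Define
\[
P(N)\equiv\max_b\,[v_b-\delta m_b(N)],
\]
with $P(N)=0$ if no buyer remains. Let $\bar P(N)$ be the maximum of $P$ over the markets reachable from $N$, including $N$.

We first show that in any equilibrium of $N$, almost surely,
\begin{equation}\label{eq:gain}
\text{a seller $s$ who trades gains at most }(\bar P(N)-c_s)^+.
\end{equation}
Let $U_s$ be the supremum of her equilibrium payoffs over markets reachable from $N$. If a buyer accepts her proposal $p$, then $p\le\bar P(N)$, because he could reject. If a buyer proposes $p$ and she is sure to accept, the same holds almost surely, because he could pass. If she rejects his proposal with positive probability, then $p-c_s\le\delta U_s$. Thus $U_s\le\max\{(\bar P(N)-c_s)^+,\delta U_s\}$. This gives $U_s\le(\bar P(N)-c_s)^+$, and \eqref{eq:gain} follows in all three cases.

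Let $\gamma=\sqrt{3n_Bn_S(1-\delta)}$. Given \eqref{eq:gain}, it remains to prove that every reachable $N$ satisfies
\[
\bar P(N)\le h+4/K+\gamma Q(N).
\]
We use induction on $Q(N)$.\smallskip

\noindent\textbf{Base Case:} If $Q(N)=0$, no buyer is linked to the remaining sellers with cost at most $h$. Hence every remaining value is at most $h$, and $\bar P(N)\le h$.\smallskip

\noindent\textbf{Inductive Step:} Here $Q\ge1$, so $\gamma<1$. Put $P'=h+4/K+\gamma(Q(N)-1)$. By the inductive hypothesis, $\bar P\le P'$ after any trade in $N$. Suppose, for a contradiction, that $P\equiv P(N)>P'+\gamma$. Then $\bar P(N)=P$. Let $b$ attain the maximum defining $P$, and write $m=m_b(N)$ and $w=\delta m=v_b-P$. Put $\kappa=(1-\delta)/(2\rho)$, so that $\kappa\le\gamma^2/3$.

Fix a seller $s$ with $c_s\le h$, and let $a=P-c_s\in(\gamma,1]$. We claim that every equilibrium payoff vector $u$ of $N$ satisfies
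\begin{equation}\label{eq:key}
x\equiv\max\{\delta u_b-w,\ a-\delta u_s\}\ \ge\ a\kappa/2.
\end{equation}
Let $\tau\in\{1,2,\ldots,\infty\}$ be the number of periods up to and including the first trade. Split $\mathbb E[\delta^\tau]$ into three parts: $\alpha$, from the event that this trade is between $b$ and $s$; $\beta_1$, from the event that $s$ is not a party to it; and $\beta_2$, from the event that $s$ trades with another buyer. Let $d=1-\alpha-\beta_1-\beta_2$. Since $b$ and $s$ meet with probability $2\rho$ in each period,
\[
d=(1-\delta)\sum_{t\ge1}\delta^{t-1}\Pr(\tau\ge t)\ \ge\ \kappa\alpha .
\]
If $s$ is a party to the first trade, its price is at most $P$, by \eqref{eq:gain}. If she is not, her continuation payoff is at most $P'-c_s<a-\gamma$. If $b$ is not a party, his continuation payoff, discounted to the date of that trade, is at least $v_b-P'>w+\gamma$. All payoffs are nonnegative, so
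\[
\delta u_s\le a(\alpha+\beta_2)+(a-\gamma)\beta_1,\qquad
\delta u_b\ge w\alpha+(w+\gamma)\beta_2 .
\]
Consequently
\[
x\ge ad+\gamma\beta_1\qquad\text{and}\qquad x\ge\gamma\beta_2-w(d+\beta_1).
\]
The first inequality gives $d+\beta_1\le x/\gamma$. The second then gives $\beta_2\le x/\gamma+x/\gamma^2$. Hence $1-\alpha\le3x/\gamma^2\le x/\kappa$, and
\[
x\ge ad\ge a\kappa\alpha\ge a\kappa-ax\ge a\kappa-x.
\]
This proves \eqref{eq:key}.

Now let $b$ offer $s$ the price $P-y$, where $0\le y<a\kappa/2$. This price lies in $[c_s,v_b]$, and acceptance gives him $w+y$. If she rejects with positive probability, the continuation payoff vector $u$ has $\delta u_s\ge a-y$, so \eqref{eq:key} gives $\delta u_b\ge w+a\kappa/2$. Therefore $b$ obtains at least $w+a\kappa/2$ whenever he is selected to propose to $s$.

After any other draw he obtains at least $w$. He can pass or reject in his own meetings, and a trade between others leaves him at least $v_b-P'>w$. Summing over $K$ sellers with cost at most $h$,
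\[
m\ \ge\ \delta m+K\rho\,(P-h)\frac\kappa2\ =\ \delta m+(1-\delta)\frac{K(P-h)}4 .
\]
Since $P-h>4/K$, this yields $m>1$, which is impossible.
\end{proof}

\section{Filling the Band}

We now show that the band is essentially the only restriction. Within it, one may choose who trades with whom, in what order, and at what prices.

\begin{proposition}\label{prop:fill}
Suppose that all the values and costs in $M$ are distinct.
\begin{enumerate}[nolistsep]
\item Every path with $\Delta_{M_t}(p_t)\ge5$ for all $t$ is sustainable.
\item If $\Delta_M(p)\ge3$ for some $p$, then for all $\delta$ close to $1$ there is an equilibrium in which exactly the $Q(M)-3$ highest-value buyers and the $Q(M)-3$ lowest-cost sellers trade.
\end{enumerate}
In these equilibria, the dates of the trades are almost surely finite and their distribution does not depend on $\delta$. The cost of delay therefore vanishes as $\delta\to1$.
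\end{proposition}

The proof is in the Appendix. It uses a copy of the four-trader example to police the entire market. We pick a buyer $b^*$ near the bottom of the band and a seller $s^*$ near the top. A high-value buyer who deviates is made to wait until $s^*$ is the cheapest seller left, or to buy on similar terms. A buyer whose value is inside the band is punished more simply: $b^*$ takes his place and he does not trade. In either case the seller who refused him receives a high price.

The difficulty is that pairing her with a high-value buyer can lower the maximal volume by two. If such rewards were paid at once, repeated deviations could wear the band away. We therefore postpone them until the pairs that have no spare surplus to offer other partners have traded. Only the most recent deviation is punished, so three pairs of high-value buyers and low-cost sellers are a sufficient reserve in a market of any size.

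We next combine the two propositions. Consider markets $M^n$, each with distinct values and costs, such that
\[
D_{M^n}(p)/n\to D(p)\quad\text{and}\quad S_{M^n}(p)/n\to S(p)\qquad\text{for all }p\in[0,1],
\]
where $D$ and $S$ are continuous and strictly monotone. This holds almost surely if, for instance, each side has a number of traders proportional to $n$, drawn independently from a positive density. Define $q$, $\underline p$, $\overline p$, and the competitive price $p^c$ by
\[
q=\min_p\,[D(p)+S(p)],\qquad D(\underline p)=q=S(\overline p),\qquad D(p^c)=S(p^c).
\]
These prices exist because $D(1)=S(0)=0$. Strict monotonicity gives $D(p)+S(p)>D(p^c)$ for every $p$. Hence $q>D(p^c)$ and $\underline p<p^c<\overline p$.

Call a sequence of paths, one for each $M^n$, \emph{asymptotically sustainable} if the paths become sustainable after deleting $o(n)$ trades and changing the remaining prices by a uniformly vanishing amount.

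\begin{proposition}\label{prop:large}
For any such sequence of markets, the following hold.
\begin{enumerate}[nolistsep]
\item The limiting set of equilibrium prices is $[\underline p,\overline p]$. Precisely, for every $\epsilon>0$, all large $n$, and all $\delta$ close enough to $1$ given $n$, in every equilibrium all trades in which both parties gain almost surely have prices in $[\underline p-\epsilon,\overline p+\epsilon]$. Conversely, every $p\in(\underline p,\overline p)$ is the price of a sustainable trade for all large $n$.
\item A sequence of paths is asymptotically sustainable if and only if there are numbers $K_n=o(n)$ such that all but at most $K_n$ trades of the $n$th path satisfy $\Delta_{M^n_t}(p_t)\ge-K_n$.
\item There are equilibria in which, as $\delta\to1$ and then $n\to\infty$, volume divided by $n$ tends to $q$ and the sum of payoffs divided by $n$ tends to $\int_0^q[D^{-1}(x)-S^{-1}(x)]\,dx$.
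\end{enumerate}
\end{proposition}

The integral in part 3 is always below the competitive surplus, because its integrand is negative beyond the competitive volume. Suppose that the two sides have the same size and that values and costs have the same distribution. Then $D+S$ is constant, almost everyone trades, and the integral is zero.

Part 2 needs an argument beyond Propositions~\ref{prop:bound} and~\ref{prop:fill}, because a path may remove the traders near the edges of the band and so open a gap between the two bounds. The gap closes because maximal volume, being a minimum of sums, is concave in the population of traders. Cancelling a small random fraction of the trades mixes some of the original market into every later one, and this restores the slack.

\section{Conclusion}

Discounting confines the prices of a large decentralized market to a band, and within that band it imposes almost no further discipline. The band depends on how many profitable trades are possible, not on how many are efficient. With identical traders these two numbers coincide, which explains why discounting favors competition there. With sloping demand and supply curves they differ.

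Our results let patience grow before market size, and our equilibria use the public record of offers. They do not cover markets that grow at a fixed discount factor, or markets in which meetings are private. They do show that large numbers, random matching, and slight impatience are not, by themselves, a foundation for competitive equilibrium.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
We prove existence by induction on the number of traders; markets without links are trivial. For each linked pair $ij$, fix an equilibrium of $M-ij$ with payoffs $y^{ij}$. We seek payoffs $u$ and agreement probabilities $a_{ij}\in[0,1]$ such that, for every trader $k$,
\begin{equation}\label{eq:stationary}
u_k=\delta u_k+\rho\sum_{j}(g_{kj}-\delta u_k-\delta u_j)^++2\rho\delta\sum_{ij\not\ni k}a_{ij}(y^{ij}_k-u_k).
\end{equation}
The sums run over linked pairs. We require $a_{ij}=1$ if $g_{ij}>\delta(u_i+u_j)$, and $a_{ij}=0$ if the opposite strict inequality holds. When all entries of $u$ lie in $[0,1]$, the right side of \eqref{eq:stationary} is an average of numbers in $[0,1]$. Kakutani's theorem therefore gives a solution.

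Let each responder $j$ accept exactly the offers that give him at least $\delta u_j$. Let each proposer $i$ offer $j$ that gain with probability $a_{ij}$, and pass otherwise. By the one-shot deviation principle, this is an equilibrium with payoffs $u$.

For the second claim, every $y^{ij}$ is zero. Write $g=g_{kj}$, set $a_{kj}=1$, and give payoff $0$ to everyone other than $k$ and $j$. If $g'<g/2$, take $u_k=u_j=\rho g/(1-\delta+2\rho\delta)$ and let no other pair agree. If $g'\ge g/2$, take
\[
u_k=g'/\delta,\qquad \delta u_j=g-g'-(1-\delta)u_k/\rho .
\]
Let one pair with surplus $g'$ agree with probability $(1-\delta)(u_k-u_j)/(2\rho\delta u_j)$, and let no further pair agree. For $\delta$ near $1$ this is a probability, since $u_k>u_j$ and $u_j\to g-g'>0$. In both cases \eqref{eq:stationary} and the conditions on $a$ hold for $\delta$ near $1$, and the limits are as stated.
\end{proof}

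\subsection*{Frames and floors}

From here on, values and costs are distinct. A \emph{frame} for a market is a buyer $b^*$ and a seller $s^*$, with $\ell\equiv v_{b^*}<h\equiv c_{s^*}$, such that there are as many buyers with value above $\ell$ as sellers with cost below $h$. Those buyers and sellers are \emph{insiders}. All other traders, including $b^*$ and $s^*$, are \emph{outsiders}. Buyers with value above $h$ and sellers with cost below $\ell$ are \emph{strong}, and the other insiders are \emph{weak}. A strong trader is linked to every insider on the other side. An outsider can be linked only to strong traders.

Define
\[
\nu\equiv\#\text{strong buyers}-\#\text{weak sellers}=\#\text{strong sellers}-\#\text{weak buyers}.
\]
Call a pair strong if both members are strong, and weak if both are weak. In any perfect matching of the insiders, $\nu$ is the number of strong pairs minus the number of weak pairs. The frame is \emph{ample} if $\nu\ge1$, or if the insiders can be perfectly matched in linked pairs of which at least three are strong.

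The \emph{floor} of a strong buyer $b$ is
\[
z_b\equiv\max\big(\{g_{bs^*}/2\}\cup\{g_{bs}:s\ne s^*\text{ an outsider}\}\big),
\]
so that $0<z_b<v_b-h$. The floor of a strong seller is defined symmetrically and satisfies $0<z_s<\ell-c_s$. Every other trader has floor $0$. The frame and the floors are unchanged when two insiders trade. A trade is \emph{standard} if its price lies in $[\ell,h]\cap(c_s,v_b)$. Any two linked insiders have a standard trade, and it gives both of them more than their floors.

The following lemma lets us place one more trade in front of a family. We prove it at the end of the Appendix.

\begin{lemma}\label{lem:prefix}
Let $M$ have an ample frame. Take a trade between $i$ and $j$ that gives both more than their floors, and a family for $M-ij$ whose limit gives every remaining strong trader more than his floor. Then there is a family for $M$ in which this trade occurs the first time that $i$ is selected to propose to $j$, no trade occurs earlier, and the given family is played afterwards.
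\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:fill}]
We start with part 2. Let $Q=Q(M)$ and suppose that $\Delta_M(p)\ge3$. Then $Q\ge3$ and $v_{(Q-2)}\le p\le c_{(Q-2)}$. Let $b^*$ and $s^*$ be the traders of rank $Q-2$. Since values and costs are distinct, they form a frame. It has $Q-3$ insiders on each side, and
\begin{equation}\label{eq:inner}
[\ell,h]=\{p':\Delta_M(p')\ge3\}.
\end{equation}
By Lemma~\ref{lem:volume}, $v_{(3)}>h$ and $c_{(3)}<\ell$, so the first three buyers and the first three sellers are strong. Pair them with one another. For $4\le i\le Q-3$, pair the buyer of rank $i$ with the seller of rank $Q+1-i$; these pairs are linked by the same lemma. Hence the frame is ample.

Let all these pairs make standard trades, with the three strong pairs last. The frame is ample before each trade, and no links remain at the end. Applying Lemma~\ref{lem:prefix} from the last trade back to the first proves part 2.

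For part 1, Lemma~\ref{lem:volume} gives $\Delta_{M_{T+1}}(p_T)\ge3$. So each of $M_1,\ldots,M_{T+1}$ has the ample frame just described, with an interval $[\ell_t,h_t]$. By \eqref{eq:inner} and Lemma~\ref{lem:volume}, each interval contains the next, and $p_t\in[\ell_t,h_t]$. Follow the path by the family from part 2 for $M_{T+1}$.

In the resulting sequence, every trade from the $t$th onward has a price in $[\ell_t,h_t]$. Every trader who is strong in $M_t$ eventually trades, since he is an insider of $M_{T+1}$ if he is still present. He therefore gains more than his floor in $M_t$. The $t$th trade is itself standard in $M_t$. Lemma~\ref{lem:prefix} thus applies for $t=T,T-1,\ldots,1$.

In both parts, each trade waits only for one specified ordered pair to be drawn. This proves the claim about dates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Demand and supply are monotone and their limits are continuous, so the convergence is uniform. By Lemma~\ref{lem:volume}, $Q(M^n)/n\to q$, and $\Delta_{M^n}/n$ converges uniformly to $q-\max\{D,S\}$. This limit is positive on $(\underline p,\overline p)$ and negative outside $[\underline p,\overline p]$.\smallskip

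\noindent\underline{Parts 1 and 3:} Apply Proposition~\ref{prop:bound} with $K=\lceil\sqrt n\,\rceil$. Its $\ell$ and $h$ converge to $\underline p$ and $\overline p$, which gives the bound. If $p\in(\underline p,\overline p)$, then for large $n$ the slack at $p$ is at least $5$ and some pair has $c_s<p<v_b$. So Proposition~\ref{prop:fill}(1) gives the converse. Part 3 follows from Proposition~\ref{prop:fill}(2).\smallskip

\noindent\underline{Part 2, necessity:} Take a sustainable path in $M^n$. Apply Proposition~\ref{prop:bound} to each $M^n_t$ with $K=\lceil\sqrt n\,\rceil$, and let $\delta\to1$. It shows that $p_t$ is within $4/K$ of a price at which the slack of $M^n_t$ exceeds $-K$. Intervals of vanishing length contain $o(n)$ values and costs, uniformly in their location. Hence $\Delta_{M^n_t}(p_t)\ge-o(n)$, uniformly in $t$. For the same reason, vanishing price changes alter the slack by $o(n)$. By Lemma~\ref{lem:volume}, so does restoring $o(n)$ deleted trades.\smallskip

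\noindent\underline{Part 2, sufficiency:} By Lemma~\ref{lem:volume}, deleting a trade never lowers the slack at a later trade. We may therefore delete the exceptional trades and assume that $\Delta_{M^n_t}(p_t)\ge-K_n$ for all $t$.

Fix $\epsilon\in(0,1)$, and let $\omega$ be a common modulus of continuity of $D$ and $S$. Choose $\eta\in(0,\epsilon)$ with
\[
\underline p+\eta<p^c<\overline p-\eta,\qquad \omega(2\eta)<\epsilon\,[q-D(p^c)].
\]
Since $\Delta_{M^n}(p_t)\ge-K_n$, all prices lie in $[\underline p-\eta,\overline p+\eta]$ for large $n$. Let $p'_t$ be the point of $[\underline p+\eta,\overline p-\eta]$ nearest to $p_t$. Then $|p'_t-p_t|\le2\eta$.

Delete each trade independently with probability $\epsilon$. Let $N_t$ consist of $M^n_t$ together with the parties to the deleted trades that precede trade $t$. Then
\[
\mathbb E\,D_{N_t}(p)=(1-\epsilon)D_{M^n_t}(p)+\epsilon D_{M^n}(p),
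\]
and likewise for supply. As $t$ and $p$ vary there are only $O(n^2)$ distinct such random variables, each a constant plus a sum of $O(n)$ independent indicators. By Hoeffding's inequality, for large $n$ some realization keeps all of them, and the number of deleted trades, within $n^{2/3}$ of their means. Fix such a realization.

By the formula in Lemma~\ref{lem:volume}, $Q(N_t)\ge(1-\epsilon)Q(M^n_t)+\epsilon Q(M^n)-2n^{2/3}$. Therefore, uniformly in $t$,
\[
Q(N_t)-D_{N_t}(p'_t)\ \ge\ (1-\epsilon)\big[Q(M^n_t)-D_{M^n_t}(p'_t)\big]+\epsilon n\big[q-D(p'_t)\big]-o(n).
\]
If $p'_t\ge p_t$, the first bracket is at least $-K_n$ and the second is at least $q-D(\underline p+\eta)>0$. If $p'_t<p_t$, then $p'_t=\overline p-\eta>p^c$. In that case the first bracket is at least $-n\omega(2\eta)-o(n)$ and the second is at least $q-D(p^c)$. Either way, the right side exceeds $5$ for large $n$. The same argument applies to supply, so $\Delta_{N_t}(p'_t)\ge5$.

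Finally, delete the trades for which $p'_t\notin(c_{s_t},v_{b_t})$. Each involves a cost within $\eta$ of $\overline p$ or a value within $\eta$ of $\underline p$, so there are at most $2n\omega(2\eta)+o(n)$ of them. The remaining path, with prices $p'_t$, is sustainable by Proposition~\ref{prop:fill}. For all large $n$, we have deleted $O(\epsilon n)$ trades and moved prices by at most $2\epsilon$. Letting $\epsilon$ tend to $0$ slowly with $n$ completes the proof.
\end{proof}

\subsection*{Phases}

To prove Lemma~\ref{lem:prefix}, we describe play up to the next trade by a finite set of phases. A \emph{phase} $\phi$ specifies a proposer $i$, a linked responder $j$, a feasible price, and a family for $M-ij$. It may also specify a \emph{claimant} $k\ne i$ and a \emph{successor} phase $\phi^+$, of which $k$ is not the claimant.

Prescribed play is as follows. When $i$ is selected to propose to $j$, they trade at the specified price and the specified family follows. In every other meeting the proposer passes. If that proposer is the claimant, play moves to $\phi^+$; otherwise it stays in $\phi$.

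Let $V^\delta(\phi)$ be the payoffs from this play. The waiting time does not depend on $\delta$, so they have a limit $V(\phi)$. Let $w(\phi)$ list the gains of $i$ and $j$ and the limit continuation payoffs of everyone else. If there is no claimant, $V(\phi)=w(\phi)$. If the claimant is $k$,
\[
V(\phi)=(1-\lambda_k)\,w(\phi)+\lambda_kV(\phi^+),
\]
where $\lambda_k=r/(r+1)\in(0,1)$ and $r$ is the number of traders on the side opposite to $k$.

\begin{lemma}\label{lem:phases}
Let $\Phi$ be a finite set of phases that contains their successors. Suppose that there are thresholds $\theta_i\ge0$, and a phase $\psi_{ij}\in\Phi$ for each ordered linked pair, such that:
\begin{enumerate}[nolistsep,label=\textup{(E\arabic*)}]
\item $V_j(\psi_{ij})>g_{ij}-\theta_i$. If $\theta_i>0$, then $V_i(\psi_{ij})<\theta_i$. If $\theta_i=0$, then $V_i^\delta(\psi_{ij})=0$ for all $\delta$ near $1$.
\item If $\theta_k>0$, then $V_k(\phi)>\theta_k$ in every $\phi\in\Phi$ of which $k$ is not the claimant.
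\item In the trade of each phase, the proposer $i$ gains more than $\theta_i$, and the responder $j$ gains more than $V_j(\psi)$ for some $\psi\in\Phi$.
\end{enumerate}
Then, for all $\delta$ near $1$, the prescribed play from each phase is the outcome of an equilibrium.
\end{lemma}

\begin{proof}
If the responder rejects the prescribed offer, play moves to the phase $\psi$ of (E3). If $i$ makes any offer to $j$ that is not prescribed, $j$ accepts exactly when his gain is at least $\delta V^\delta_j(\psi_{ij})$. Rejection then leads to $\psi_{ij}$, and acceptance leads to an arbitrary equilibrium of $M-ij$. Play also moves to $\psi_{ij}$ if $i$ passes when he should make an offer to $j$.

For $\delta$ near $1$, all responses are optimal by construction and by (E3). A proposer $i$ who deviates obtains at most
\[
\max\{g_{ij}-\delta V^\delta_j(\psi_{ij}),\ \delta V^\delta_i(\psi_{ij})\},
\]
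which is at most $\theta_i$ by (E1). Conforming gives him at least $\theta_i$. If he is to trade, this follows from (E3). If he is to pass, he is not the claimant of the next period's phase, so it follows from (E2) or from the nonnegativity of payoffs. Only finitely many strict inequalities are involved, and the one-shot deviation principle completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prefix}]
It suffices to construct sets of phases satisfying (E1)--(E3) in which the thresholds of strong traders are arbitrarily close to their floors and all other thresholds are $0$. For then we can add the desired trade and continuation as one more phase, without a claimant. With thresholds close enough to the floors, it satisfies (E2). It satisfies (E3) because the responder $j$ gains more than $\theta_j\ge V_j(\psi_{ji})$.

We first treat frames with only two insiders, and then argue by induction on the number of traders.\medskip

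\noindent\underline{Base Case:} The insiders are a strong buyer $b$ and a strong seller $s$. Choose any
\[
x_b\in(0,\,g_{bs^*}-z_b),\qquad x_s\in(0,\,g_{b^*s}-z_s).
\]
In phase $F_b$, buyer $b$ proposes to $s^*$ and gains $z_b+x_b$. The continuation is the family of Lemma~\ref{lem:star}, in which $s$ obtains $z_s$ and $b^*$ obtains $g_{b^*s}-z_s$. The claimant is $s$, and the successor is the symmetrically defined phase $F_s$.

Let $\pi_b\in(0,1)$ be the probability that $b$ and $s^*$ trade first when play starts in $F_b$. It does not depend on $x_b$ or $x_s$. Then
\[
V_b(F_b)=z_b+\pi_bx_b,\qquad V_b(F_s)=z_b+\lambda_b\pi_bx_b,
\]
and $V_b+V_{s^*}=g_{bs^*}$ in both phases. Choose $\theta_b$ strictly between $V_b(F_s)$ and $V_b(F_b)$, and choose $\theta_s$ symmetrically. Since $\theta_b<v_b-h$ and $\theta_s<\ell-c_s$,
\begin{equation}\label{eq:room}
g_{bs}-\theta_b>h-c_s>\theta_s .
\end{equation}

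In phase $\psi_{bs}$, seller $s$ proposes to $b$, who gains $\theta_b-\eta$, where $0<\eta<\theta_b-V_b(F_s)$. The claimant is $b$. The successor has the same proposer and responder, has no claimant, and gives $b$ the gain $\theta_b+\eta'$. Here $0<\eta'<(1-\lambda_b)\eta$, and $\eta'$ is small enough that $s$ still gains more than $\theta_s$. No links remain after this trade, so all outsiders receive exactly $0$. We have
\[
V_b(\psi_{bs})<\theta_b,\qquad V_s(\psi_{bs})=g_{bs}-V_b(\psi_{bs})>g_{bs}-\theta_b,
\]
which is (E1) for $(b,s)$. Define $\psi_{sb}$ symmetrically. The other linked pairs with a buyer as proposer are handled as follows.
\begin{itemize}[nolistsep]
\item For $(b,s^*)$, use $F_s$. There $V_b<\theta_b$ and $V_{s^*}=g_{bs^*}-V_b$.
\item For $b$ and another outsider $s'$, use $F_s$ again. Here $g_{bs'}-\theta_b<0$, because $g_{bs'}\le z_b$.
\item For an outsider $b'$ and $s$, use $\psi_{bs}$. There $b'$ receives exactly $0$, and $V_s>h-c_s>g_{b's}$ by \eqref{eq:room}.
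\end{itemize}
Sellers' proposals are symmetric, so (E1) holds. Condition (E2) holds by the choice of thresholds and \eqref{eq:room}. For (E3), every designated proposer gains more than his threshold. The responders $s^*$ and $b^*$ have positive gains and receive $0$ in $\psi_{bs}$. As a responder, $b$ gains more than $V_b(F_s)$, and symmetrically for $s$. Letting $x_b,x_s\to0$ brings the thresholds to the floors, which proves this case.

Since $x_b$ and $x_s$ can be chosen independently, starting play in $F_b$ also establishes the following fact.
\begin{itemize}
\item[($*$)] In the base case, for all sufficiently small $\xi,\zeta>0$, there is a family whose limit gives $b$ the payoff $z_b+\xi$, gives $s^*$ the rest of $g_{bs^*}$, and gives $s$ the payoff $z_s+\zeta$.
\end{itemize}

\noindent\underline{Inductive Step:} Now $M$ has more than two insiders, and the lemma holds for every smaller market and each of its ample frames. We build phases from \emph{scripts}. A script is a nonempty list of trades, followed by a family for the market that remains. Suppose that before each trade the market has an ample frame, in which the two parties and all the strong traders end up with more than their floors. Applying the inductive hypothesis backwards then turns everything after the first trade into a family. So the script defines a phase of $M$.

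Fix an insider buyer $b$ and a linked seller $s$, where $s$ is an insider or $s=s^*$. Trades are standard unless we say otherwise.

Every script starts with the same \emph{opening}. If $\nu\ge1$, the opening is empty. Otherwise, take a perfect matching of the insiders with at least three strong pairs, and let those of its weak pairs that contain neither $b$ nor $s$ trade. The frame stays ample. At most two weak pairs remain, so now $\nu\ge1$. From then on, a trade between a weak and a strong trader leaves $\nu$ unchanged. When no weak traders remain, $\nu$ is the number of strong buyers. The script continues in one of three ways.

\begin{enumerate}[label=(\Alph*)]
\item \emph{$b$ is strong, and $s$ is strong or $s=s^*$.} Each weak trader trades with a strong trader other than $b$ and $s$, which is possible because $\nu\ge1$. Strong pairs then trade until only $b$ and one strong seller remain, that seller being $s$ if $s$ is strong. If $s$ is strong, she sells to $b$ at the price that gives him $z_b+\xi$. If $s=s^*$, the family in ($*$) follows, with a fixed small $\zeta$.

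\item \emph{$b$ is strong and $s$ is weak.} Seller $s$ sells to $b$ at the price that gives him $z_b+\xi$. The other weak traders then trade with strong ones, and the remaining strong traders trade with each other.

\item \emph{$b$ is weak, so that $s$ is an insider.} Throughout, strong buyers pay $h$. Each weak trader other than $b$ trades with a strong trader other than $s$. This leaves, among the insiders, buyer $b$, $\nu$ strong buyers, and $\nu+1$ strong sellers. Next $b^*$ buys from a strong seller $s'\ne s$, at a price that gives both more than their floors. Such a price exists because $z_{s'}<g_{b^*s'}$. Now $(b,s^*)$ is an ample frame whose insiders are all strong, and they trade in pairs at its standard price $h$.
\end{enumerate}

No links remain at the end of these scripts, except in (A) with $s=s^*$. In (A) and (B), the price $v_b-z_b-\xi$ exceeds $h$ for small $\xi$, so an insider $s$ gains more than $h-c_s>z_s$. Define the scripts for sellers' proposals symmetrically. As there are finitely many scripts, we can choose $\mu>0$ such that, for every $\xi\in(0,\mu)$, they all define phases and have the following properties, together with their mirror images.
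\begin{itemize}[nolistsep]
\item In (A) and (B), $w_b=z_b+\xi$ and $w_b+w_s=g_{bs}$. Every other strong trader $k$ has $w_k>z_k+\mu$. If $s$ is an insider, then $w_s>h-c_s$ and all outsiders receive exactly $0$.
\item In (A) with $s=s^*$, the list of trades is nonempty, because $M$ has more than two insiders, and it does not involve $b$.
\item In (C), $b$ receives exactly $0$ and $w_s=h-c_s>g_{bs}$. Every strong trader $k$ has $w_k>z_k+\mu$.
\end{itemize}
Whenever $b$ is a party to the first trade of his script, we make him its responder.

Fix any $\epsilon\in(0,\mu/2)$. Set $\theta_k=z_k+\epsilon$ for strong traders and $\theta_k=0$ for all others. We now choose $\psi_{bs}$ for every linked pair.

Suppose that $b$ is strong and that $s$ is an insider or $s^*$. Let $\psi_{bs}$ be the phase of script (A) or (B) with $\xi=\epsilon-\eta$ and claimant $b$. Its successor is the phase of the same script with $\xi=\epsilon+\eta'$ and no claimant. Here $0<\eta<\epsilon$ and $0<\eta'<(1-\lambda_b)\eta$. Then
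\[
V_b(\psi_{bs})=\theta_b-(1-\lambda_b)\eta+\lambda_b\eta'<\theta_b,\qquad V_s(\psi_{bs})=g_{bs}-V_b(\psi_{bs}),
\]
which is (E1). We first define $\psi_{bs^*}$, with $\eta=\epsilon/2$. For insiders $s$, we then take
\begin{equation}\label{eq:eta}
\eta<\theta_b-V_b(\psi_{bs^*}).
\end{equation}

Three kinds of pairs remain. If $b$ is strong and $s\ne s^*$ is an outsider, use $\psi_{bs^*}$; here $g_{bs}-\theta_b<0$. If $b$ is weak, use the phase of script (C), without a claimant. If $b$ is an outsider, then $s$ is strong, and we use $\psi_{b's}$ for any strong buyer $b'$; there $b$ receives exactly $0$ and $V_s>h-c_s>g_{bs}$. With the symmetric choices for sellers, (E1) holds for all ordered linked pairs.

In each of these phases, every strong trader $k$ other than the claimant has $w_k>\theta_k$, and successors have no claimant. This gives (E2). For (E3), a party $j$ to the first trade who is not the claimant gains more than $\theta_j\ge V_j(\psi_{ji})$, where $i$ is the other party. If a claimant $b$ is a party, he is the responder and gains $\theta_b-\eta$, which exceeds $V_b(\psi_{bs^*})$ by \eqref{eq:eta}. A claimant who is a seller is treated symmetrically. Since $\epsilon$ can be arbitrarily small, the induction is complete.
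\end{proof}

\end{document}
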